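\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\demph}{\textbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\rk}{\operatorname{rank}}

\title{On the number of semisimple subgroups of $U(n)$, random linear groups, and homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

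\begin{abstract}
We count the faithful $n$-dimensional representations of all compact connected semisimple Lie groups at once. The result is an asymptotic formula, with a power-saving relative error, for the number of conjugacy classes of such subgroups of $U(n)$, $O(n)$ and $Sp(n)$. Equivalently, we enumerate the semisimple subalgebras of the classical Lie algebras. Almost every one of them is a sum of copies of $\fsl_2$, and the number of copies is asymptotically Gaussian. As an application, we show that there are $n^{(3/28+o(1))n}$ simply connected homogeneous spaces $G/H$ of dimension $n$ with $G$ and $H$ compact and semisimple.
\end{abstract}

\section{Introduction}

\subsection{Asymptotic enumeration of linear groups}

How many $n$-dimensional representations does a compact connected semisimple Lie group have? For $SU(2)$ the answer is the partition number $p(n)$, whose asymptotics were found by Hardy and Ramanujan \cite{hardy-ramanujan}. Ritter \cite{ritter} investigated other groups experimentally. Romik \cite{romik} proved an asymptotic formula for $SU(3)$ by combining the analytic theory of its Witten zeta function with a local central limit theorem. His formula was refined in \cite{bringmann-franke} and carried over to $\fso_5$ in \cite{bbbf}.

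In these works the group is fixed. Here we sum over all groups. A group with a faithful $n$-dimensional representation, considered up to isomorphism of the pair, is the same thing as a conjugacy class of subgroups of $U(n)$. Accordingly, let $s_U(n)$, $s_O(n)$ and $s_{Sp}(n)$ be the numbers of conjugacy classes of compact connected semisimple subgroups of $U(n)$, $O(n)$ and $Sp(n)$. The trivial subgroup is included, and $Sp(n)$ denotes the symplectic subgroup of $U(n)$, for even $n$. After complexification, these are the numbers of conjugacy classes of semisimple subalgebras of $\fgl_n$, $\fso_n$ and $\fsp_n$ under $GL_n(\C)$, $O_n(\C)$ and $Sp_n(\C)$. The sequence $s_U(n)$ begins with $1,2,4,10,16,38$.

The description of these subalgebras goes back to Malcev \cite{malcev} and Dynkin \cite{dynkin}. Tables were compiled by Lorente and Gruber \cite{lorente-gruber} up to rank $6$ and by de Graaf \cite{degraaf} up to rank $8$. Grochow \cite{grochow} showed that deciding whether two of them are conjugate is equivalent to the graph isomorphism problem, and Guralnick, Larsen and Manack \cite{glm} bounded the number of classes of \emph{maximal} subgroups. We know of no earlier determination of the growth of the total number, even on the logarithmic scale. The analogous question for permutation groups is the subject of a conjecture of Pyber \cite{pyber}, settled by Roney-Dougal and Tracey \cite{rdt}, who proved that $S_n$ has $2^{n^2/16+o(n^2)}$ subgroups.

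Our main result gives all three numbers up to a factor tending to $1$. To each of the \demph{types} $U$, $O$, $Sp$ attach an integer $\delta$ and four functions of $y>0$:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
 & \delta & A & B & C & D\\ \hline
U & 1 & \frac12y+\frac16y^2 & y^{1/2}+y^{3/2} & y^{3/4} & y+\frac34y^2+\frac12y^3+\frac1{24}y^4\\
O & 1 & \frac12y & 0 & y^{3/4} & \frac12y+\frac54y^2+\frac12y^3+\frac1{24}y^4\\
Sp & 2 & \frac16y^2 & y^{1/2}+y^{3/2} & 0 & \frac32y
\end{array}
\end{equation}
With $\theta=y\frac{d}{dy}$, put $a=\theta A$, $b=\theta^2A$, $B_1=\theta B$, and
$$
\Delta=b+ab+a^2,\qquad E=\frac{bB^2-4aBB_1-4(1+a)B_1^2}{8\Delta}.
$$

\begin{thm}\label{thm:main}
Let $s(n)$ be one of $s_U(n)$, $s_O(n)$, $s_{Sp}(n)$. Define positive numbers $y$ and $\nu$ by
\begin{equation}\label{eq:saddle}
\nu=e^{A(y)+a(y)},\qquad 4\nu\,a(y)=n.
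\end{equation}
Then for every $\epsilon>0$, as $n\to\infty$ through multiples of $\delta$,
\begin{equation}\label{eq:main}
s(n)=\frac{\delta+O(n^{-1/4+\epsilon})}{4\sqrt{2\pi\Delta\nu}}\left(\frac{\nu}{ey}\right)^{n/4}
\exp\Big(\nu+B\nu^{1/2}+C\nu^{1/4}+D+E-1\Big),
\end{equation}
where all functions are evaluated at $y$. The formula for $O(n)$ also holds for $SO(n)$.
\end{thm}

The equations \eqref{eq:saddle} have a unique solution because $ae^{A+a}$ increases from $0$ to $\infty$. In types $U$ and $Sp$ they give $y\sim\sqrt{2\log n}$ and $\nu\sim 3n/(8\log n)$, and in type $O$ they give $y\sim\log n$ and $\nu\sim n/(2\log n)$. Expanding a little further, we obtain, with errors $O(n\log\log n/\log n)$,
\begin{align*}
\log s_U(n)&\approx\frac n4\log n-\frac{3n}{8}\log\log n-\frac n4\log\frac{8\sqrt2\,e}{3}+\frac{3n}{8\sqrt{2\log n}},\\
\log s_{Sp}(n)&\approx\frac n4\log n-\frac{3n}{8}\log\log n-\frac n4\log\frac{8\sqrt2\,e}{3},\\
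\log s_O(n)&\approx\frac n4\log n-\frac n2\log\log n-\frac n4\log(2e).
\end{align*}
In particular, $\fsp_{2r}$ has $(\log r)^{r/4+o(r)}$ times as many classes of semisimple subalgebras as its Langlands dual $\fso_{2r+1}$.

\subsection{The structure of a random subgroup}

An irreducible module of $\fsl_2^v=\fsl_2\oplus\ldots\oplus\fsl_2$ is a tensor product of irreducible modules of the summands. Its \demph{shape} is the multiset of dimensions of the nontrivial tensor factors. Put
$$\kappa=\frac{\Delta}{b}=1+a+\frac{a^2}{b},\qquad \gamma=\frac B2-\frac{aB_1}{b}.$$
At the point \eqref{eq:saddle} we have $\kappa\sim\log n$ in all three types.

\begin{thm}\label{thm:structure}
Choose one of the $s(n)$ classes uniformly at random, let $\fg$ be a complex subalgebra representing it, and fix $\epsilon>0$.

\medskip\noindent\textnormal{\textbf{(1)}} With probability $1-O(n^{-1/2+\epsilon})$, the algebra $\fg$ is a direct sum of copies of $\fsl_2$ and its normalizer induces only inner automorphisms.

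\medskip\noindent\textnormal{\textbf{(2)}} The variable $\big(\rk\fg-\nu-\gamma\sqrt{\nu}/\kappa\big)\big/\sqrt{\nu/\kappa}$ converges in distribution to a standard Gaussian.

\medskip\noindent\textnormal{\textbf{(3)}} With probability $1-O(n^{-1/4+\epsilon})$, each irreducible summand of $\C^n$ has one of the nine shapes
\begin{equation}\label{eq:nine}
(2),\ (3),\ (4),\ (2,2),\ (2,3),\ (2,4),\ (2,2,2),\ (2,2,3),\ (2,2,2,2),
\end{equation}
and at least $(1-\epsilon)n$ dimensions are occupied by summands of a single shape. This shape is $(2,2,2)$ in types $U$ and $Sp$, and $(2,2)$ in type $O$.
\end{thm}

Thus a typical semisimple subgroup of $O(n)$ is essentially a sparse graph with a copy of $SU(2)$ at each vertex, and a typical semisimple subgroup of $U(n)$ is essentially a sparse $3$-uniform hypergraph. Between this regime and that of a fixed group lies an infinite sequence of phase transitions.

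\begin{thm}\label{thm:phases}
Fix $0<\alpha\le1$ and an integer $p\ge2$. Consider the semisimple subalgebras of $\fgl_n$ with at most $n^\alpha$ simple ideals, none of which has a nontrivial module of dimension less than $p$. They form $n^{(h_p(\alpha)+o(1))n}$ conjugacy classes, where
$$h_p(\alpha)=\max_{k\ge1}\frac{k\alpha-1}{p^k}.$$
\end{thm}

The function $h_2$ is piecewise linear, with corners at $\alpha=\frac12,\frac13,\frac14,\ldots$, and tends to $0$ with $\alpha$. If $SU(2)$ factors are forbidden, the exponent $\frac14$ drops to $h_3(1)=\frac19$, which is attained by products of copies of $SU(3)$.

\subsection{Homogeneous spaces}

One can go further and let the ambient group vary as well. A pair $\fh\subset\fg$ of complex semisimple Lie algebras is \demph{effective} if $\fh$ contains no nonzero ideal of $\fg$. Let $q(n)$ be the number of isomorphism classes of effective pairs with $\dim\fg-\dim\fh=n$. It counts, up to equivariant isomorphism, the simply connected $n$-dimensional spaces $G/H$ with $G,H$ compact, connected and semisimple and $G$ acting effectively. By a theorem of Montgomery \cite{montgomery}, a compact simply connected homogeneous manifold is a quotient $G/H$ of a compact simply connected group, and then $\pi_2(G/H)=\pi_1(H)$. So the manifolds that arise are exactly the compact simply connected homogeneous manifolds with finite $\pi_2$.

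\begin{thm}\label{thm:homog}
As $n\to\infty$,
$$q(n)=n^{(3/28+o(1))n}.$$
The numbers of diffeomorphism types, homotopy types and rational cohomology rings of compact simply connected homogeneous $n$-manifolds with finite $\pi_2$ all lie between $n^{(1/18-o(1))n}$ and $n^{(3/28+o(1))n}$.
\end{thm}

The constant $\frac3{28}$ comes from the subalgebra $\fsl_2^4$ of the $28$-dimensional algebra $\fso_8$.

\subsection{Methods and organization}

The proof of Theorem~\ref{thm:main} rests on the relation
\begin{equation}\label{eq:reduction}
s(n)=\big(1+O(n^{-1/2+\epsilon})\big)\,\frac1e\sum_{w=0}^\infty\frac{r_w(n)}{w!},
\end{equation}
in which $r_w(n)$ counts the $n$-dimensional representations of $SU(2)^w$ of the appropriate type. The series is an analogue of Dobi\'nski's formula for the Bell numbers. We set it up in Section~\ref{sec:setup} and evaluate it in Sections~\ref{sec:genfun}--\ref{sec:sum}, using the probabilistic form of the saddle point method employed by Fristedt \cite{fristedt} and Romik \cite{romik}.

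Section~\ref{sec:remainder} proves \eqref{eq:reduction}. The terms to be discarded there are smaller than the main term only by a power of $n$, and they involve all semisimple algebras and all their outer automorphisms. We control them by a single weighted generating function. Theorems~\ref{thm:main}--\ref{thm:phases} are then proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:homog} in Section~\ref{sec:homog}.

The idea of encoding a graph by a module of $\fsl_2^v$ appears in \cite{grochow}, with edges of shape $(3,3)$. That construction already yields $n^{n/9-o(n)}$ classes. Burnside's lemma and Bell numbers are standard tools for counting graphs and hypergraphs by their edges; see \cite{cps}.

Throughout, $L=\log n$ and $n$ is large. In Sections~\ref{sec:setup}--\ref{sec:remainder} we fix the type and a number $0<\epsilon<\frac18$. Estimates are uniform in all other parameters.

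\section{From subalgebras to representations}\label{sec:setup}

All Lie algebras and modules are complex and finite-dimensional. There are at most five simple Lie algebras of each rank, and the outer automorphism group of each is trivial, $S_2$ or $S_3$. The \demph{degree} of a simple algebra is the least dimension of a nontrivial module.

\begin{lem}\label{lem:basic}
Suppose that a semisimple algebra $\fg$ has a faithful module of dimension $d\ge1$. Then $\rk\fg<d$, the degrees of its simple ideals add up to at most $d$, and $\fg$ has at most $4^d$ irreducible modules of dimension at most $d$.
\end{lem}

\begin{proof}
A Cartan subalgebra embeds in the traceless diagonal matrices, so $r=\rk\fg<d$. The dimension of an irreducible module is at least the product, and hence at least the sum, of the degrees of the ideals acting nontrivially on it. This gives the second claim. By Weyl's formula, the module with highest weight $(\lambda_1,\ldots,\lambda_r)$ has dimension at least $\prod(1+\lambda_i)\ge1+\sum\lambda_i$. There are $\binom{d-1+r}{r}\le4^d$ dominant weights with $\sum\lambda_i<d$.
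\end{proof}

Call a module \demph{admissible} in type $O$ or $Sp$ if it carries a nondegenerate invariant form that is symmetric or alternating, respectively. In type $U$ every module is admissible. We use two classical facts \cite{malcev}. First, such a form is unique up to automorphisms of the module. Second, the admissible modules are the direct sums, with uniquely determined multiplicities, of the following \demph{atoms}: the admissible irreducible modules, and the modules $W\oplus W^*$ with $W$ irreducible and not admissible.

Consequently, the conjugacy classes of subalgebras isomorphic to $\fg$ correspond to the orbits of $\Out(\fg)$ on isomorphism classes of faithful admissible $\fg$-modules of dimension $n$. The stabilizer of a module is the group of outer automorphisms induced by the normalizer of the subalgebra. Call a class \demph{generic} if $\fg\cong\fsl_2^v$ for some $v$ and this stabilizer is trivial.

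Let $r_w(n)$ be the number of admissible $n$-dimensional modules of $\fsl_2^w$, and let $f_w(n)$ be the number of faithful ones. By Lemma~\ref{lem:basic}, $f_v(n)=0$ for $v>n/2$. Define
$$M(n)=\sum_{v\ge0}\frac{f_v(n)}{v!},\qquad R(n)=s(n)-M(n).$$
Since $\Out(\fsl_2^v)=S_v$, a class with $\fg\cong\fsl_2^v$ and stabilizer $\Gamma$ contributes $1/|\Gamma|$ to $M(n)$, while the other classes contribute nothing. Hence
\begin{equation}\label{eq:nongeneric}
0\le\#\{\text{non-generic classes}\}\le2R(n).
\end{equation}
Sorting modules by their kernels gives
\begin{equation}\label{eq:dobinski}
\frac{r_w(n)}{w!}=\sum_{v=0}^w\frac{f_v(n)}{v!\,(w-v)!},\qquad\text{and therefore}\qquad M(n)=\frac1e\sum_{w=0}^\infty\frac{r_w(n)}{w!}.
\end{equation}

\section{Asymptotics of the generating function for $SU(2)^w$}\label{sec:genfun}

If $\fsl_2^w$ has $n_d(w)$ atoms of dimension $d$, then
$$P_w(x):=\sum_{m\ge0}r_w(m)x^m=\prod_{d\ge1}(1-x^d)^{-n_d(w)}=\exp\sum_{k\ge1}c_k(w)x^k,$$
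where $c_k(w)=\sum_{d\mid k}\frac dk\,n_d(w)\ge0$. The Witten zeta function of $SU(2)^w$ is $\zeta(s)^w$, and its $d$th coefficient is at most $w^{\log_2d}$ for $w\ge1$. It follows that
\begin{equation}\label{eq:ck}
c_k(w)\le2k\,w^{\log_2k}.
\end{equation}

For real $w$ in the interval $J=[n/L^2,n]$, define $y_w$ and $x_w$ by
\begin{equation}\label{eq:yw}
4w\,a(y_w)=n,\qquad x_w=(y_w/w)^{1/4}.
\end{equation}
Then $1\ll y_w\ll L^2$ and $x_w=n^{-1/4+o(1)}$. The numbers in \eqref{eq:saddle} satisfy $\nu\in J$ and $y=y_\nu$.

\begin{lem}\label{lem:expansion}
For integers $w\in J$ and $0\le j\le3$,
$$\sum_{k\ge1}k^jc_k(w)x_w^k=4^j\Big(w\,\theta^jA+w^{1/2}\theta^jB+w^{1/4}\theta^jC+\theta^jD\Big)+O(n^{-1/4+o(1)}),$$
with the functions evaluated at $y_w$. The atoms whose shapes are not listed in \eqref{eq:nine} contribute only to the error term.
\end{lem}

\begin{proof}
For $k\ge64$ we have $\log_2k\le k/8$, so by \eqref{eq:ck} these terms contribute $O(1/n)$. Each remaining $c_k(w)$ is a polynomial in $w$. A monomial $w^ix_w^k=w^{i-k/4}y_w^{k/4}$ is $O(n^{-1/4+o(1)})$ unless $k\le4i$. The number of atoms of a given shape with $\ell$ entries is a polynomial of degree $\ell$ in $w$. Such a shape can therefore matter only if the product of its entries is at most $4\ell$, which leaves exactly the list \eqref{eq:nine}.

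An irreducible $\fsl_2^w$-module is orthogonal if its shape has an even number of even entries, and symplectic otherwise. The numbers and dimensions of the relevant atoms are thus as follows.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|ccc}
\text{shape}&\text{number}&U&O&Sp\\ \hline
(2)&w&2&4&2\\
(3)&w&3&3&6\\
(4)&w&4&8&4\\
(2,2)&\binom w2&4&4&8\\
(2,3)&w(w-1)&6&12&6\\
(2,4)&w(w-1)&8&8&16\\
(2,2,2)&\binom w3&8&16&8\\
(2,2,3)&3\binom w3&12&12&24\\
(2,2,2,2)&\binom w4&16&16&32
\end{array}
$$
Each atom of dimension $d$ contributes $x^d+\frac12x^{2d}+\ldots$ to $\log P_w(x)$. Keeping the monomials with $k\le4i$ gives, in the three types,
\begin{align*}
U:&\quad wx^2+wx^3+\left(\tfrac{w^2}2+w\right)x^4+w^2x^6+\left(\tfrac{w^3}6+\tfrac{3w^2}4\right)x^8+\tfrac{w^3}2x^{12}+\tfrac{w^4}{24}x^{16},\\
O:&\quad wx^3+\left(\tfrac{w^2}2+\tfrac w2\right)x^4+\tfrac{5w^2}4x^8+\tfrac{w^3}2x^{12}+\tfrac{w^4}{24}x^{16},\\
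Sp:&\quad wx^2+\tfrac{3w}2x^4+w^2x^6+\tfrac{w^3}6x^8.
\end{align*}
The substitution $x^4=y/w$ turns each line into $wA+w^{1/2}B+w^{1/4}C+D$, and turns $x\frac{\partial}{\partial x}$ into $4\theta$.
\end{proof}

\section{Saddle point analysis: the local central limit theorem}\label{sec:lclt}

Call an integer $w$ \demph{central} if $|w-\nu|\le n^{1/2+\epsilon}$. Fix such a $w$. In this section $x=x_w$, and functions are evaluated at $y_w$. Build a random admissible $\fsl_2^w$-module by giving the atoms independent geometric multiplicities, with ratio $x^d$ for an atom of dimension $d$. Its dimension $N$ satisfies
$$\prob(N=m)=\frac{r_w(m)x^m}{P_w(x)},$$
and conditionally on $N=n$ the module is uniformly distributed.

\begin{prop}\label{prop:lclt}
For central $w$,
\begin{equation}\label{eq:lclt}
\prob(N=n)=\frac{\delta+O(n^{-1/4+o(1)})}{\sqrt{32\pi wb}}\exp\left(-\frac{B_1^2}{2b}\right)=n^{-1/2+o(1)}.
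\end{equation}
Moreover, for all $m$,
\begin{equation}\label{eq:flat}
r_w(m)\,x^{m-n}\le n^{o(1)}r_w(n).
\end{equation}
\end{prop}

\begin{proof}
The characteristic function of $N$ is
$$\phi(t)=\exp\sum_kc_k(w)x^k(e^{ikt}-1).$$
By Lemma~\ref{lem:expansion} and \eqref{eq:yw}, the mean and variance of $N$ are
$$\mu=n+4w^{1/2}B_1+O(n^{1/4+o(1)}),\qquad\sigma^2=16wb+O(n^{1/2+o(1)}).$$
Since $b$ and $\theta^3A$ both lie between $a$ and $4a$, we have $\sigma^2\asymp n$ and $\sum k^3c_k(w)x^k=O(n)$. Therefore
$$\phi(t)=e^{i\mu t-\sigma^2t^2/2}\big(1+O(n|t|^3)\big)\qquad(|t|\le Ln^{-1/2}).$$

For larger $t$, let $(k_0,k_1)$ be $(8,3)$, $(4,3)$, $(8,2)$ in types $U$, $O$, $Sp$ respectively. Then $\gcd(k_0,k_1)=\delta$, and the table of atoms shows that $c_{k_0}(w)x^{k_0}\gg n$ and $c_{k_1}(w)x^{k_1}\ge n^{1/5}$. All the $c_k(w)$ are nonnegative, so
$$-\log|\phi(t)|\gg n(1-\cos k_0t)+n^{1/5}(1-\cos k_1t).$$
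When $Ln^{-1/2}\le|t|\le\pi/8$, the first term is $\gg L^2$. When $\pi/8\le|t|\le\pi/\delta$, the two brackets have no common zero, so the right-hand side is $\gg n^{1/5}$. The variable $N$ takes values in $\delta\Z$, and Fourier inversion over $[-\pi/\delta,\pi/\delta]$ gives, uniformly for $m\in\delta\Z$,
\begin{equation}\label{eq:lclt-general}
\prob(N=m)=\frac{\delta}{\sqrt{2\pi\sigma^2}}\Big(e^{-(m-\mu)^2/2\sigma^2}+O(n^{-1/2})\Big).
\end{equation}
Now $(n-\mu)^2/2\sigma^2=B_1^2/2b+O(n^{-1/4+o(1)})$. The quantity $B_1^2/b$ vanishes in type $O$ and is $O(y_w)=O(\sqrt L)$ in the other two types. So the exponential in \eqref{eq:lclt-general} is $n^{o(1)}$ at $m=n$, which proves \eqref{eq:lclt}. Finally, \eqref{eq:lclt-general} gives $\prob(N=m)=O(n^{-1/2})$ for every $m$, and \eqref{eq:flat} follows.
\end{proof}

\section{Saddle point analysis II: the number of factors}\label{sec:sum}

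Put $w_0=\lceil n/L^2\rceil$, and extend the definition of $x_w$ by setting $x_w=x_{w_0}$ for integers $0\le w<w_0$. For $0\le w\le n$ let
$$T_w=\frac{P_w(x_w)\,x_w^{-n}}{w!}.$$
Then $r_w(m)x_w^{m-n}/w!\le T_w$ for all $m$.

\begin{prop}\label{prop:mass}
The number $M(n)$ is given by the right-hand side of \eqref{eq:main}, with $2\epsilon$ in place of $\epsilon$. The sum of $T_w$ over the non-central integers $0\le w\le n$ is at most $e^{-n^\epsilon}M(n)$.
\end{prop}

\begin{proof}
For real $w\in J$ define
\begin{align*}
\psi(w)&=w-w\log w+\tfrac n4\log(w/y_w)+wA(y_w),\\
\chi(w)&=w^{1/2}B(y_w)+w^{1/4}C(y_w)+D(y_w).
\end{align*}
Lemma~\ref{lem:expansion} and Stirling's formula show that for integers $w\in J$,
\begin{equation}\label{eq:Tw}
T_w=(2\pi w)^{-1/2}\exp\big(\psi(w)+\chi(w)+O(n^{-1/4+o(1)})\big).
\end{equation}
By \eqref{eq:yw}, the operator $w\frac d{dw}$ acts on functions of $y_w$ as $-\frac ab\theta$. Evaluating all functions at $y_w$, we find
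\begin{align*}
\psi'(w)&=A+a-\log w,&\psi''(w)&=-\kappa/w,&\psi'''(w)&=O(n^{-2+o(1)}),\\
\chi'(w)&=\gamma w^{-1/2}+O(n^{-3/4+o(1)}),&\chi''(w)&=O(n^{-3/2+o(1)}).
\end{align*}
In particular $\psi'(\nu)=0$, by \eqref{eq:saddle}.

\paragraph{The central terms.} Write $w=\nu+z$ with $|z|\le n^{1/2+\epsilon}$, and now evaluate functions at $y=y_\nu$. Note that $y_w-y=O(n^{-1/2+2\epsilon})$. Combining \eqref{eq:lclt}, \eqref{eq:Tw} and Taylor's theorem gives
\begin{equation}\label{eq:central}
\frac{r_w(n)}{w!}=\frac{\delta+O(n^{-1/4+2\epsilon})}{8\pi\nu\sqrt b}\exp\left(\psi(\nu)+\chi(\nu)-\frac{B_1^2}{2b}-\frac{\kappa z^2}{2\nu}+\frac{\gamma z}{\sqrt\nu}\right).
\end{equation}
The Gaussian in $z$ has width $n^{1/2+o(1)}$ and center $O(n^{1/2+o(1)})$. Its sum over the central $w$ therefore equals its integral $\sqrt{2\pi\nu/\kappa}\,e^{\gamma^2/2\kappa}$, with relative error $O(n^{-1/2+o(1)})$. We have
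$$\psi(\nu)=\frac n4\log\frac\nu{ey}+\nu,\qquad b\kappa=\Delta,\qquad\frac{\gamma^2}{2\kappa}-\frac{B_1^2}{2b}=E.$$
So the central terms contribute exactly the claimed expression to \eqref{eq:dobinski}. In particular $M(n)\ge n^{-1}e^{\psi(\nu)+\chi(\nu)}$.

\paragraph{The remaining terms.} On $J$ we have $\psi''(w)\le-a(y_w)/w=-n/4w^2$. Hence
$$\psi(w)+\chi(w)-\psi(\nu)-\chi(\nu)\le-\frac{n(w-\nu)^2}{8\max(w,\nu)^2}+|w-\nu|\,n^{-1/2+o(1)}.$$
For non-central $w\in J$ this is at most $-n^{2\epsilon}/9$, and for $w=w_0$ it is at most $-n/9$. If $w<w_0$ then $P_w(x_w)\le P_{w_0}(x_{w_0})$, so $T_w\le w_0!\,T_{w_0}=e^{O(n/L)}T_{w_0}$. This proves the second assertion. Finally, since $f_v(n)=0$ for $v>n/2$, the first identity in \eqref{eq:dobinski} shows that
\begin{equation}\label{eq:largew}
\sum_{w>n}\frac{r_w(n)}{w!}\le M(n)\sum_{j>n/2}\frac1{j!},
\end{equation}
which is negligible as well.
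\end{proof}

\section{Other simple factors and outer automorphisms}\label{sec:remainder}

\begin{prop}\label{prop:remainder}
We have $R(n)=O(n^{-1/2+2\epsilon})M(n)$.
\end{prop}

\begin{proof}
\textbf{Step 1: Burnside's lemma.} The number $s(n)$ is the sum, over all semisimple $\fg$ and all conjugacy classes of elements $\sigma\in\Out(\fg)$, of
\begin{equation}\label{eq:burnside}
\frac{\#\{\text{faithful admissible $n$-dimensional modules fixed by }\sigma\}}{|\text{centralizer of }\sigma|}.
\end{equation}
The element $\sigma$ permutes the simple ideals of $\fg$. Call the sum of the ideals in one cycle a \demph{block}. The \demph{label} $\beta$ of a block consists of the isomorphism class $\fs$ of its ideals, the length $\ell$ of the cycle, and the conjugacy class in $\Out(\fs)$ induced by $\sigma^\ell$. The group $\Out(\fg)$ is a product of wreath products $\Out(\fs)\wr S_v$. So $\fg$ and the class of $\sigma$ are determined by the multiplicities $m_\beta$ of the labels, and the centralizer has order at least $\prod m_\beta!$; see \cite[Section~4.2]{james-kerber}.

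Write $|\beta|$ for the rank of a block with label $\beta$. At most $15k$ labels have $|\beta|=k$, and hence
\begin{equation}\label{eq:labels}
\sum_\beta2^{-|\beta|}\le30.
\end{equation}
Call a block \demph{plain} if it is a single copy of $\fsl_2$. The terms \eqref{eq:burnside} in which all blocks are plain add up to $M(n)$. It follows that
\begin{equation}\label{eq:Rbound}
R(n)\le\sum_{w=0}^n\sum_{u=1}^n\frac1{w!\,u!}\sum_{\beta_1,\ldots,\beta_u}f(w;\beta_1,\ldots,\beta_u),
\end{equation}
where $f(w;\beta_1,\ldots,\beta_u)$ is the numerator of \eqref{eq:burnside} for a pair $(\fg,\sigma)$ with $w$ plain blocks and $u$ non-plain blocks, labelled $\beta_1,\ldots,\beta_u$.

\medskip\noindent\textbf{Step 2: separating the plain part.} Fix such a pair, write $\fg=\fsl_2^w\oplus\fh$ with $\fh$ the sum of the non-plain blocks, and put $x=x_w=n^{-1/4+o(1)}$. A module counted by $f$ splits as $V^\fh\oplus V'$. The space $V^\fh$ of invariants is an admissible $\fsl_2^w$-module, since an invariant form pairs it trivially with $V'$. The module $V'$ is fixed by $\sigma$, is faithful for $\fh$, and has no nonzero $\fh$-invariants. Let $Q$ be the sum of $x^{\dim V'}$ over all $\fg$-modules with these three properties, admissible or not. Then
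\begin{equation}\label{eq:fQ}
f(w;\beta_1,\ldots,\beta_u)\le\sum_{V'}r_w(n-\dim V')\le Q\cdot\max_m r_w(m)x^{m-n}.
\end{equation}

\medskip\noindent\textbf{Step 3: a dimension gap.} Let $\Omega$ range over the $\sigma$-orbits of irreducible $\fg$-modules on which $\fh$ acts nontrivially, and let $V_\Omega$ be the direct sum of the members of $\Omega$. Every $V'$ is a direct sum of modules $V_\Omega$. The kernel of $V_\Omega$ is $\sigma$-stable, so each block acts on $V_\Omega$ either trivially or faithfully. The blocks that act faithfully form the \demph{support} of $\Omega$. We claim that if the support has $k$ blocks and $d=\dim V_\Omega$, then
\begin{equation}\label{eq:gap}
d\ge\max(2^k,4k-2).
\end{equation}
Each member of $\Omega$ is a tensor product of at least $k$ nontrivial modules, so $d\ge2^k$. This suffices unless $k$ is $2$ or $3$. In those cases $d<4k-2$ would imply $d<\frac32\cdot2^k$. Then $V_\Omega$ would be a single tensor product of exactly $k$ two-dimensional modules. Every block in the support would be plain, which contradicts the choice of $\Omega$.

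Put $\eta=n^{-1/2+\epsilon}$. For large $n$ we have
\begin{equation}\label{eq:Sigma}
\sum_{k\ge1}\ \sum_{d\ge\max(2^k,4k-2)}(2n)^{k-1}(8x)^d\le\frac\eta4.
\end{equation}
Indeed, each of the finitely many terms with $d<64$ is $n^{k-1-d/4+o(1)}\le n^{-1/2+o(1)}$. The terms with $d\ge64$ have $k\le d/8$ and add up to $O(1/n)$.

\medskip\noindent\textbf{Step 4: using faithfulness.} Let $t=\max(1,1/(\eta u))$, so that $tu\le n$ and $t\eta\le1$. Give the $i$th non-plain block the weight $t\,2^{|\beta_i|}\ge1$. Let $z_\Omega$ be $x^{\dim V_\Omega}$ times the product of the weights of the non-plain blocks in the support of $\Omega$. In each $V'$, every non-plain block lies in the support of at least one summand. Therefore
\begin{equation}\label{eq:Qweights}
Q\cdot\prod_{i=1}^ut\,2^{|\beta_i|}\le\prod_\Omega\left(1+z_\Omega+z_\Omega^2+\ldots\right).
\end{equation}
Consider the orbits with $\dim V_\Omega=d$ and with a given support of $k$ blocks, $j\ge1$ of which are non-plain. By Lemma~\ref{lem:basic} there are at most $4^d$ of them, and if there are any then the support has total rank less than $d$. Thus, by \eqref{eq:gap} and \eqref{eq:Sigma}, each has
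$$z_\Omega\le t^j(2x)^d\le t\,n^{k-1}(2x)^d\le t\eta/4\le1/4.$$
The sum of $t^j$ over all possible supports of size $k$ is at most $tu(tu+w)^{k-1}\le tu(2n)^{k-1}$. Using \eqref{eq:Sigma} again, we get $\sum_\Omega z_\Omega\le tu\eta/4\le u/4$. So the right-hand side of \eqref{eq:Qweights} is at most $\exp(2\sum z_\Omega)\le e^{u/2}$. Since $1/t\le\eta u$,
$$Q\le\big(e^{1/2}\eta u\big)^u\prod_{i=1}^u2^{-|\beta_i|}.$$

\medskip\noindent\textbf{Step 5: summation.} By \eqref{eq:labels} and the inequality $u^u\le e^uu!$,
$$\sum_{u=1}^n\frac1{u!}\sum_{\beta_1,\ldots,\beta_u}Q\le\sum_{u\ge1}\big(30e^{3/2}\eta\big)^u=O(\eta)$$
uniformly in $w\le n$. Hence \eqref{eq:Rbound} and \eqref{eq:fQ} give
$$R(n)\ll\eta\sum_{w=0}^n\frac1{w!}\max_mr_w(m)x_w^{m-n}.$$
By \eqref{eq:flat} and \eqref{eq:dobinski}, the central $w$ contribute at most $n^{o(1)}M(n)$ to this sum. By Proposition~\ref{prop:mass}, the others contribute at most $e^{-n^\epsilon}M(n)$.
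\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:phases}}\label{sec:proofs}

Since $\epsilon$ is arbitrary, Propositions~\ref{prop:mass} and~\ref{prop:remainder} prove \eqref{eq:reduction} and \eqref{eq:main}. The assertion about $SO(n)$ is established at the end of the next proof.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Part (1) follows from \eqref{eq:nongeneric} and Proposition~\ref{prop:remainder}.

For the other parts, choose an integer $w$ with probability $r_w(n)/(e\,w!\,M(n))$, and then choose one of the $r_w(n)$ modules uniformly. Let $\fg\cong\fsl_2^v$ be the image of $\fsl_2^w$. A class of rank $v$ with stabilizer $\Gamma$ arises from $\binom wv v!/|\Gamma|$ modules. So it has probability $1/(|\Gamma|M(n))$, and $w-v$ is an independent Poisson variable of mean $1$. Each generic class has probability at least $1/s(n)$. The total variation distance from the uniform distribution on classes is therefore at most the proportion of non-generic classes, and we may work in this model.

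By Proposition~\ref{prop:mass} and \eqref{eq:largew}, $w$ is central with probability $1-O(e^{-n^\epsilon})$. Formula \eqref{eq:central} shows that $w$ is asymptotically Gaussian with mean $\nu+\gamma\sqrt\nu/\kappa$ and variance $\nu/\kappa$. The same then holds for $v$, which proves part (2).

Now fix a central $w$. A given atom of dimension $d$ occurs with probability $r_w(n-d)/r_w(n)$, which is at most $n^{o(1)}x_w^d$ by \eqref{eq:flat}. By Lemma~\ref{lem:expansion}, the sum of these bounds over the atoms with shapes outside \eqref{eq:nine} is $O(n^{-1/4+o(1)})$.

Next, suppose that a given shape has $m$ atoms, each of dimension $d$. Let $Z$ be their total multiplicity in the model of Section~\ref{sec:lclt}, and put $\lambda=mx_w^d$. For fixed real $\xi$ we have $\log\expec e^{\xi Z}=(1+o(1))\lambda(e^\xi-1)$. Hence $\prob(|Z-\lambda|>\epsilon\lambda)\le2e^{-c\lambda}$ for some $c=c(\epsilon)>0$. If $\lambda\ge n^{1/5}$, this probability stays smaller than any power of $n$ after conditioning on $N=n$, by \eqref{eq:lclt}. For the shape $(2,2,2)$ in types $U$ and $Sp$ we have $\lambda\sim wy_w^2/6\sim n/8$. For the shape $(2,2)$ in type $O$ we have $\lambda\sim wy_w/2=n/4$. This proves part (3).

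Finally, in type $O$ the shape $(3)$ has $\lambda=n^{1/4+o(1)}$. So all but a proportion $O(n^{-1/2+2\epsilon})$ of the classes have a nondegenerate invariant subspace of dimension $3$. The map that is $-1$ on this subspace and $1$ on its orthogonal complement centralizes $\fg$ and has determinant $-1$. Such a class is a single $SO(n)$-class, and any other class splits into at most two. This completes the proof of Theorem~\ref{thm:main} as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
Write $h=h_p(\alpha)$ and $x=n^{-h-\epsilon}$. Let $\fg$ satisfy the conditions of the theorem. By Lemma~\ref{lem:basic}, at most $n^{\alpha k}4^d$ irreducible modules of dimension $d$ are nontrivial on exactly $k$ simple ideals, and there are none unless $d\ge p^k$. Since $\alpha k-hp^k\le1$, summing over all irreducible modules $W$ gives
$$\sum_Wx^{\dim W}\le x+\sum_{k\ge1}2n^{\alpha k}(4x)^{p^k}\le1+2n\sum_{k\ge1}(4n^{-\epsilon})^{p^k}=O(n).$$
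So $\fg$ has at most $x^{-n}\prod_W(1-x^{\dim W})^{-1}\le n^{(h+\epsilon)n}e^{O(n)}$ modules of dimension $n$. There are at most $6^n$ semisimple algebras of rank at most $n$, and the upper bound follows.

For the lower bound, let $k$ attain the maximum defining $h$. Put $v=\lfloor n^\alpha/L\rfloor$ and $m=\lfloor n/p^k\rfloor$. Form an $n$-dimensional module of $\fsl_p^v$ from a trivial module and $m$ further summands, each a tensor product of the natural modules of $k$ distinct ideals. There are at least $\binom vk^m/m!=n^{(h-o(1))n}$ such modules. Two of them have conjugate images only if they differ by an element of $\Out(\fsl_p^v)$, a group of order at most $2^vv!=e^{O(n)}$.
\end{proof}

\section{Homogeneous spaces: proof of Theorem \ref{thm:homog}}\label{sec:homog}

Let $\fh\subset\fg$ be an effective pair of codimension $n$. An ideal of $\fh$ acting trivially on $\fg/\fh$ is an ideal of $\fg$, so $\fg/\fh$ is a faithful $\fh$-module. The centralizer in $\fg$ of a Cartan subalgebra of $\fh$ has dimension at most $\rk\fh+n$, and it contains a Cartan subalgebra of $\fg$. Thus
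\begin{equation}\label{eq:ranks}
\rk\fh\le n,\qquad\rk\fg\le2n.
\end{equation}

We will assemble a pair from its projections to the simple ideals of $\fg$. Define a \demph{piece} to be a triple $(\fs,\fa,\fb)$, taken up to isomorphism, in which $\fs$ is simple and $\fa,\fb$ are commuting semisimple subalgebras of $\fs$. Its \demph{cost} is $c=\dim\fs-\dim\fa$, and its \demph{valence} $\ell$ is the number of simple ideals of $\fb$.

\begin{lem}\label{lem:cost}
Every piece satisfies $\ell-1\le\frac3{28}c$.
\end{lem}

\begin{proof}
We may assume that $\ell\ge2$. Let $r=\rk\fs$ and $\rho=r-\ell\ge0$. The centralizer of a Cartan subalgebra of $\fb$ is a Levi subalgebra of $\fs$. Its semisimple part has rank at most $\rho$ and contains $\fa$.

If $\fs$ has type $A_r$, then $\dim\fa\le\rho(\rho+2)$, and $r+1\ge2\ell$ by Lemma~\ref{lem:basic}. So $c\ge\ell(2r+2-\ell)\ge3\ell^2\ge\ell(2\ell+1)$. In the other classical types $\dim\fa\le\rho(2\rho+1)$. For $B_r$ and $C_r$ this again gives $c\ge\ell(2\ell+1)$. That is enough, because $6\ell^2-25\ell+28$ has no real root.

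For $D_r$ with $r\ge4$ we get $c\ge(2r-\ell)(2\ell-1)$. This is at least $18$ when $\ell=2$ and at least $25$ when $\ell=3$. When $\ell\ge4$ it is at least $\ell(2\ell-1)$, and
$$3\ell(2\ell-1)-28(\ell-1)=(\ell-4)(6\ell-7)\ge0.$$

For $G_2,F_4,E_6,E_7,E_8$, the largest semisimple parts of Levi subalgebras with semisimple rank at most $r-2$ are $0,B_2,D_4,D_5,E_6$. So $c$ is at least $14,42,50,88,170$ respectively, and each of these exceeds $\frac{28}3(r-1)$.
\end{proof}

\begin{lem}\label{lem:pieces}
For every $\epsilon>0$ there is a constant $K$ such that, for all $c\ge1$, at most $K^cc^{\epsilon c}$ pieces have cost $c$.
\end{lem}

\begin{proof}
The pair $\fa\subset\fs$ is effective, so $r=\rk\fs\le2c$ by \eqref{eq:ranks}. There are thus at most $10c$ choices of $\fs$. Each simple algebra has finitely many conjugacy classes of semisimple subalgebras \cite{richardson}. We may therefore assume that $\fs$ is $\fsl_d$, $\fso_d$ or $\fsp_d$ with $d$ large, and we have $d\le2r+1\le5c$. A piece is then determined by the class of $\fa\oplus\fb$ in $\fgl_d$ and a subset of its simple ideals. There are at most $2^d$ such subsets.

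Suppose that $\fa\oplus\fb$ has $k\ge9$ simple ideals. We claim that
\begin{equation}\label{eq:codim}
c\ge\dim\fs-\dim(\fa\oplus\fb)\ge(d-1)(k-9).
\end{equation}
If $\fs=\fsl_d$, the degrees $d_i$ of the ideals add up to at most $d$, so $\dim(\fa\oplus\fb)\le\sum d_i^2\le d(d-k+1)$. In the other cases, use the fact that a simple algebra of rank $\rho$ has dimension at most $2\rho^2+15\rho$. It gives $\dim(\fa\oplus\fb)\le2r(r-k+1)+15r$, while $\dim\fs\ge2r^2-r$ and $2r\ge d-1$. Both computations yield \eqref{eq:codim}.

Choose $\alpha>0$ with $h_2(\alpha)<\epsilon/5$. By Theorem~\ref{thm:phases}, at most $d^{\epsilon d/5}\le(5c)^{\epsilon c}$ pieces have $k\le d^\alpha$. By \eqref{eq:codim}, pieces of cost $c$ with $k>d^\alpha$ exist only if $c\ge d\log d$. In that case Theorem~\ref{thm:main} bounds their number by $2^ds_U(d)\le d^d\le e^c$.
\end{proof}

\paragraph{The upper bound.} Given an effective pair of codimension $n$, form a bipartite graph by joining a simple ideal of $\fh$ to each simple ideal of $\fg$ to which it projects nontrivially. List the ideals $\fg_1,\fg_2,\ldots$ of $\fg$ in the following breadth-first order. Whenever an ideal of $\fg$ is listed, give the next available numbers to those of its neighbors that are not yet numbered. Call these neighbors \demph{new} and the others \demph{old}. Then take the lowest-numbered ideal of $\fh$ that has an unlisted neighbor, and list such a neighbor next. The former is called the \demph{parent} of the latter. If there is no such ideal of $\fh$, begin a new connected component.

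Let $\fa_j$ and $\fb_j$ be the projections to $\fg_j$ of the sums of its new and old neighbors. Then $(\fg_j,\fa_j,\fb_j)$ is a piece, say of cost $c_j$ and valence $\ell_j$. We fix a representative of every piece, with its ideals ordered, and number new neighbors in that order. Each simple ideal of $\fh$ is new exactly once, so $\sum c_j=n$. By \eqref{eq:ranks} there are at most $2n$ pieces, $\sum\ell_j\le2n$, and $\fh$ has at most $n$ simple ideals.

If $c_j=0$, then $\fg_j$ begins a component and has a single neighbor. By effectiveness that neighbor is also adjacent to $\fg_{j+1}$, so $c_{j+1}>0$ and $\fg_j\cong\fb_{j+1}$. A piece of cost $0$ is thus determined by the piece that follows it. There are at most $2^n$ choices for the sequence of positive costs and at most $2^n$ for the positions of the zeros. By Lemma~\ref{lem:pieces}, there are at most $(4K)^nn^{\epsilon n}$ sequences of pieces.

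To recover the pair, we must specify for each simple ideal of each $\fb_j$ the ideal of $\fh$ that projects onto it, and the projection itself. The projection is needed only up to inner automorphisms of $\fb_j$, since these extend to automorphisms of $\fg_j$ fixing $\fa_j$ pointwise. So there are at most $6^{2n}$ choices for the projections. There are at most $2^{2n}$ choices for which ideals of the $\fb_j$ correspond to parents. The numbers of the parents form a nondecreasing sequence in $\{1,\ldots,n\}$ of known length at most $2n$, which can be chosen in at most $2^{3n}$ ways. Each remaining old neighbor can be chosen in at most $n$ ways, and by Lemma~\ref{lem:cost} the number of these is
$$\sum_j\max(\ell_j-1,0)\le\frac3{28}\sum_jc_j=\frac{3n}{28}.$$
Altogether $q(n)\le e^{O(n)}n^{(3/28+\epsilon)n}$.

\paragraph{The lower bound.} Choose integers $v\sim n/L$ and $m$ with $28m-3v=n$. Since $\fso_8\supset\fso_4\oplus\fso_4\cong\fsl_2^4$, a multiset of $m$ four-element sets covering $\{1,\ldots,v\}$ gives an effective pair $\fsl_2^v\subset\fso_8^m$ of codimension $n$. The bipartite graph of the pair recovers the multiset up to a permutation of $\{1,\ldots,v\}$. Fix $v$ of the sets so as to ensure the covering, and choose the rest freely. This gives
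$$q(n)\ge\binom v4^{m-v}\Big/(m!\,v!)=n^{(3/28-o(1))n}.$$

\paragraph{Cohomology rings.} It remains to find $n^{(1/18-o(1))n}$ spaces with distinct rational cohomology rings. Take a simple graph with $v=\lfloor n/L\rfloor$ vertices and $m$ edges, and attach a copy of $\fsl_2$ to each vertex. For each vertex take an algebra $\fsp_4\supset\fsl_2^2$, containing the copy attached to that vertex and one additional copy. For each edge take an algebra $\fsp_6\supset\fsl_2^3$, containing the copies attached to its ends and one additional copy. We obtain a pair $\fsl_2^{2v+m}\subset\fsp_4^v\oplus\fsp_6^m$ and a space $X=G/H$ of dimension $4v+18m$. Choose $m$ with $9\le n-4v-18m\le26$, and multiply by a sphere to reach dimension $n$. This does not affect cohomology in degrees up to $8$.

By Cartan's theorem \cite[Section~15]{fht}, $H^*(X;\Q)$ is the cohomology of the Koszul complex over $H^*(BH;\Q)$ on the images of the generators of $H^*(BG;\Q)$. Here $H^*(BH;\Q)$ has one generator of degree $4$ for each copy of $\fsl_2$. Each symplectic factor contributes the elementary symmetric functions of the generators belonging to its copies. The linear ones eliminate the additional generators, so $H^4(X;\Q)$ has a basis $\xi_1,\ldots,\xi_v$ indexed by the vertices. The quadratic ones become $-\xi_i^2$ for a vertex $i$ and $-(\xi_i^2+\xi_i\xi_j+\xi_j^2)$ for an edge $ij$. Hence the kernel $I$ of the cup product $\operatorname{Sym}^2H^4\to H^8$ is spanned by all the $\xi_i^2$ and by the $\xi_i\xi_j$ for edges $ij$.

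This subspace determines the graph, as in the isomorphism theorem for Stanley--Reisner rings \cite{bruns-gubeladze}. Indeed, suppose that $g\in GL_v(\C)$ carries $I$ to the subspace of a second graph, and let $T$ be the diagonal torus. Then $T$ and $g^{-1}Tg$ are maximal tori of the stabilizer of $I$, so they are conjugate in it. After adjusting $g$ we may assume that it normalizes $T$. It is then a monomial matrix, and the two graphs are isomorphic. The number of isomorphism classes of graphs is at least $\binom{v(v-1)/2}{m}/v!=n^{(1/18-o(1))n}$. \qed

\section{Final comments}

\subsection{The appearance of $SU(3)$}

The exponent $\frac12$ in Theorem~\ref{thm:structure}(1) cannot be improved for $U(n)$. The logarithm of the main term of \eqref{eq:main} has derivative $\frac14\log(\nu/y)+o(1)$ with respect to $n$, so $s_U(n-6)=n^{-3/2+o(1)}s_U(n)$. Given a generic class in dimension $n-6$, select one of its simple ideals and add a summand $\C^2\otimes\C^3$, with that ideal acting on $\C^2$ and a new copy of $\fsl_3$ acting on $\C^3$. Different choices give different classes, and typically there are $n^{1+o(1)}$ ideals to select from. A random semisimple subgroup of $U(n)$ therefore has a factor of type $SU(3)$ with probability $n^{-1/2+o(1)}$.

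\subsection{Open problems}

\begin{enumerate}
\item Find an asymptotic formula for $r_w(n)$ that is uniform for $1\le w\le n$. It would connect the Hardy--Ramanujan formula to Proposition~\ref{prop:lclt}, through all the transitions in Theorem~\ref{thm:phases}.
\item Determine $q(n)$ up to a factor $1+o(1)$, and describe a typical homogeneous space.
\item Close the gap between the exponents $\frac1{18}$ and $\frac3{28}$ in Theorem~\ref{thm:homog}. Is the exponent for diffeomorphism types larger than the one for rational cohomology rings?
\item Count the semisimple subalgebras of the noncompact real forms, such as $\mathfrak{su}(p,q)$, and determine how the typical subalgebra depends on the signature.
\end{enumerate}

\end{document}
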